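\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\Lo}{\mathsf L}
\newcommand{\Up}{\mathsf U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\allowdisplaybreaks

\begin{document}
\title{The Kundu--Eckhaus Equation on the Half-Line:\\ Global Solvability, Riemann--Hilbert Representation and Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: The known Riemann--Hilbert representations for the Kundu--Eckhaus equation on the half-line presuppose that a solution exists. We examine this assumption when only the initial and Neumann values are prescribed, and find that its validity depends on the sign of the Raman coefficient $\beta$. For $\beta>0$ the problem is globally well-posed for all initial values in $L^2$ and all Neumann values in $L^{4/3}_{\rm loc}$. For smooth compatible data the solution is given, on every finite time interval, by a Riemann--Hilbert problem without poles which these two data determine. For $\beta<0$ the same holds up to a maximal time, but this time can be finite. We construct Schwartz class solutions with zero Neumann value whose mass, and whose amplitude on a whole interval, become infinite in finite time.

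\section{Introduction}

On the line, the inverse scattering transform solves an integrable equation from its initial value alone. On a half-line the Lax pair also involves boundary values, and it involves more of them than a well-posed problem can prescribe. The unified transform of Fokas \cite{Fokas} expresses the solution through a Riemann--Hilbert problem (RHP) whose spectral functions are tied together by the global relation. For the nonlinear Schr\"odinger (NLS) equation this was carried out in \cite{FIS}. To apply such a representation, one must know that the solution lives up to the time considered, and one must control the boundary value which is not prescribed. For work on the second point in the NLS case, see \cite{AK,ACK}.

This paper treats both points for the Kundu--Eckhaus (KE) equation \cite{Kundu,CE}
\begin{equation}\label{KE}
iu_t+u_{xx}+2|u|^2u+4\beta^2|u|^4u-4i\beta(|u|^2)_xu=0,\qquad \beta\in\R\setminus\{0\}.
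\end{equation}
On the line, \eqref{KE} is gauge equivalent to the cubic NLS equation \cite{Kundu}, so its Schwartz class solutions are global for every $\beta$. Long-time asymptotics on the line are studied in \cite{ZXF}. On the half-line, Hu, Xia and Zhang \cite{HXZ} formulated an RHP for $\beta=1$. Guo and Liu \cite{GL} treated the defocusing sign of the cubic term and added long-time asymptotics. Both papers take all three functions $u(x,0)$, $u(0,t)$, $u_x(0,t)$ as given. They assume that a solution with these values exists, or that the global relation holds, and they make hypotheses on the zeros of the spectral functions.

Here we prescribe, for $x>0$ and $t>0$, only
\begin{equation}\label{data}
u(x,0)=u_0(x),\qquad u_x(0,t)=g_1(t),
\end{equation}
and regard $g_0(t)=u(0,t)$ as unknown. We prove the following.
\begin{itemize}
\item For $\beta>0$, which includes the case of \cite{HXZ}, the solution exists for all time for every $u_0\in L^2$ and $g_1\in L^{4/3}_{\rm loc}$. The unknown $g_0$ obeys an explicit $L^4$ bound (Theorem \ref{wp}).
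\item For either sign of $\beta$ and smooth compatible data, the RHP representation holds throughout the lifespan, with no hypothesis on $g_0$, on the global relation or on zeros (Theorem \ref{rhp}).
\item For every $\beta<0$ the existence assumption can fail, even for Schwartz $u_0$ and $g_1=0$. We construct solutions which blow up at a prescribed time, and find their profile near the boundary to all orders (Theorem \ref{blow}).
\end{itemize}

The reason is that the gauge transformation does not preserve the Neumann condition. It turns $u_x(0,t)=0$ into the condition $q_x=-2i\beta|q|^2q$ for the NLS equation. This condition is mass-critical. It absorbs mass if $\beta>0$ and supplies mass if $\beta<0$.

Nonlinear boundary conditions and point nonlinearities with a \emph{real} coefficient are studied in \cite{BO,KO,HL,HKV}. Our local theory uses endpoint Strichartz estimates in the way familiar from the $L^2$ theory of the point nonlinearity, see \cite{HKV}. The blow-up results of \cite{KO,HL}, and those for the derivative NLS equation on the half-line \cite{Wu,Tin}, concern solutions of bounded mass and use virial identities. In our solutions the mass diverges. We construct them backward in time from an approximate solution, following Merle \cite{Merle} and, for source terms, Cazenave, Martel and Zhao \cite{CMZ}. The new ingredient is the approximate solution, which we obtain from an RHP with a step-like reflection coefficient by the method of Deift and Zhou \cite{DZ}. On one side it agrees to infinite order with the NLS solution issued from a Dirac mass (see \cite{BV}), and on the other side it decays rapidly. We know of no earlier global existence or blow-up theorem for \eqref{KE}--\eqref{data}.

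Section 2 contains the existence theory, and Section 3 the spectral analysis and the principal RHP. The blow-up solutions are constructed in Section 4. Section 5 lists some remaining questions.

\section{The Neumann problem}

We write $\|\cdot\|$ for the norm of $L^2(0,\infty)$, $\Sch$ for the Schwartz space on $[0,\infty)$, and $\N(z)=|z|^2z$.

\subsection{Transformed problem for the KE equation}

Following Kundu \cite{Kundu}, set
\begin{equation}\label{gauge}
u=qe^{i\varphi},\qquad \varphi(x,t)=-2\beta\int_x^\infty|u(y,t)|^2dy .
\end{equation}
Since $|u|=|q|$, this is a homeomorphism of $L^2$ and a bijection of $\Sch$. Let $u\in C^\infty([0,T];\Sch)$ and put $j=\im(\bar qq_x)=\im(\bar uu_x)-2\beta|u|^4$. Each of \eqref{KE} and
\begin{equation}\label{NLS}
iq_t+q_{xx}+2\N(q)=0
\end{equation}
implies $(|q|^2)_t=-2j_x$, and hence $\varphi_t=-4\beta j$. Using also $\varphi_x=2\beta|q|^2$ and $\bar qq_x=\frac12(|q|^2)_x+ij$, one finds that the left side of \eqref{KE} is $e^{i\varphi}$ times that of \eqref{NLS}. So the two equations are equivalent.

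As $u_x=(q_x+2i\beta\N(q))e^{i\varphi}$, the Neumann condition becomes
\begin{equation}\label{BC}
q_x(0,t)=h[q](t):=-2i\beta\N(q(0,t))+g(t)e^{i\vartheta\|q(t)\|^2}
\end{equation}
with $g=g_1$ and $\vartheta=2\beta$. We allow any real $\vartheta$ in this section, because $\vartheta=0$ is needed in Section 4.

\subsection{Existence of the solution}

For $I=[t_0,t_1]$ let $Y(I)=L^4(I;C_0[0,\infty))$ and $X(I)=C(I;L^2)\cap Y(I)$. The linear problem $iv_t+v_{xx}=F$, $v_x(0,t)=h(t)$, $v(t_0)=v_0$ is solved, after even extension in $x$, by
$$\Lambda(v_0,F,h)(t)=e^{i(t-t_0)\partial_x^2}v_0-i\int_{t_0}^te^{i(t-s)\partial_x^2}\big(F(s)+2h(s)\delta(x)\big)ds .$$

\begin{prop}\label{lin}
The function $v=\Lambda(v_0,F,h)$ satisfies, with an absolute constant $C$,
\begin{gather}
\|v\|_{X(I)}\le C\big(\|v_0\|+\|F\|_{L^1(I;L^2)}+\|h\|_{L^{4/3}(I)}\big),\label{str}\\
\|v(t)\|^2=\|v_0\|^2+2\im\int_{t_0}^t\Big(\overline{v(0,s)}\,h(s)+\int_0^\infty\bar vF\,dx\Big)ds.\label{linmass}
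\end{gather}
\end{prop}

\pf The pair $(4,\infty)$ is admissible in one dimension. Thus the Strichartz estimates \cite[Theorem 2.3.3]{Caz} bound the $L^\infty L^2\cap L^4L^\infty$ norm for sources in $L^1L^2+L^{4/3}L^1$. The boundary term is covered by approximating $\delta$ by functions of unit $L^1$ norm and taking weak limits.

Suppose the data are smooth and compactly supported in the interior. Subtracting $h(t)\psi(x)$, where $\psi$ is a test function with $\psi'(0)=1$, gives a homogeneous Neumann problem. Hence $v\in C(I;H^2)\cap C^1(I;L^2)\subset X(I)$, and \eqref{linmass} follows by integration by parts. The general case follows by density. \epf

\begin{de}
A solution of \eqref{NLS}--\eqref{BC} on $[0,T]$ is a function $q\in X([0,T])$ with $q=\Lambda(q_0,-2\N(q),h[q])$. When $g=g_1$ and $\vartheta=2\beta$, the function $u$ given by \eqref{gauge} is called a finite-mass solution of \eqref{KE}--\eqref{data}.
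\end{de}

By Duhamel's formula, every classical solution in $C^\infty([0,T];\Sch)$ is a finite-mass solution.

\begin{thm}\label{wp}
Let $u_0\in L^2(0,\infty)$ and $g_1\in L^{4/3}_{\rm loc}[0,\infty)$. There is a unique maximal finite-mass solution, defined on an interval $[0,T^*)$. For each $T<T^*$ it depends continuously in $X([0,T])$ on $(u_0,g_1)\in L^2\times L^{4/3}(0,T)$. Moreover:
\begin{description}
\item[(i)] If $\beta>0$, then $T^*=\infty$ and, for all $t$,
\begin{equation}\label{apriori}
\|u(t)\|^2+2\beta\int_0^t|g_0|^4ds\le\|u_0\|^2+\beta^{-1/3}\int_0^t|g_1|^{4/3}ds .
\end{equation}
\item[(ii)] If $\beta<0$ and $T^*<\infty$, then $\|u(t)\|\to\infty$ as $t\uparrow T^*$.
\end{description}
The same statements hold for \eqref{NLS}--\eqref{BC} with any real $\vartheta$.
\end{thm}

\pf Let $q,\tilde q$ have $Y(I)$ norms at most $y$ and $L^\infty(I;L^2)$ norms at most $K$. With all norms taken over $I$, H\"older's inequality gives
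$$\|\N(q)\|_{L^1L^2}\le|I|^{1/2}Ky^2,\qquad \|h[q]\|_{L^{4/3}}\le2|\beta|y^3+\|g\|_{L^{4/3}},$$
and
\begin{multline}\label{lip}
\|\N(q)-\N(\tilde q)\|_{L^1L^2}+\|h[q]-h[\tilde q]\|_{L^{4/3}}\\
\le C\big((1+|I|^{1/2})y^2+K\|g\|_{L^{4/3}}\big)\|q-\tilde q\|_X .
\end{multline}
Take $K=\|q_0\|+1$ and $y$ small. Then take $I$ so short that $\|\Lambda(q_0,0,0)\|_Y\le y/2$ and that $K|I|^{1/2}$ and $K\|g\|_{L^{4/3}}$ are small compared with $y$. By \eqref{str}, the map $q\mapsto\Lambda(q_0,-2\N(q),h[q])$ is a contraction of the set defined by the bounds $y$ and $K$. This gives local existence.

Given a solution on $[0,T]$, divide $[0,T]$ into finitely many intervals on which the coefficient in \eqref{lip} is small. Applying \eqref{str} and \eqref{lip} successively on these intervals gives uniqueness. With a continuity argument, it also shows that nearby data have solutions on $[0,T]$ which depend continuously on the data.

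Put $f=q(0,\cdot)$, so that $|f|=|g_0|$. By \eqref{linmass},
\begin{equation}\label{mass}
\|q(t)\|^2+4\beta\int_0^t|f|^4ds=\|q_0\|^2+2\im\int_0^t\bar fge^{i\vartheta\|q\|^2}ds .
\end{equation}
Young's inequality gives $2|f||g|\le2|\beta||f|^4+|\beta|^{-1/3}|g|^{4/3}$. For $\beta>0$ this proves \eqref{apriori}. For $\beta<0$ it gives
\begin{equation}\label{lower}
\|q(t)\|^2\ge2|\beta|\int_0^t|f|^4ds-|\beta|^{-1/3}\int_0^t|g|^{4/3}ds .
\end{equation}

Suppose that $T^*<\infty$ and $f\in L^4(0,T^*)$. Then $h[q]\in L^{4/3}(0,T^*)$, and $\|q(t)\|$ is bounded by some $K$ in view of \eqref{mass}. By \eqref{str}, the norm $y=\|q\|_{Y([t_0,t_1])}$ satisfies
$$y\le C\big(K+\|h[q]\|_{L^{4/3}(0,T^*)}+(T^*-t_0)^{1/2}Ky^2\big).$$
For $t_0$ close to $T^*$, continuity in $t_1$ shows that $y$ stays bounded as $t_1\uparrow T^*$. Hence $\N(q)\in L^1(0,T^*;L^2)$. So $q$ extends to $X([0,T^*])$ and can be continued, a contradiction.

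Thus $T^*<\infty$ forces $\int_0^{T^*}|f|^4ds=\infty$. Now (i) follows from \eqref{apriori}, and (ii) from \eqref{lower}. \epf

\begin{rem}\rm
If $\beta>0$ and $g_1\in L^{4/3}(0,\infty)$, then $g_0\in L^4(0,\infty)$ for data of any size. This fails for $\beta=0$, as the standing soliton $e^{it}\operatorname{sech}x$ shows.
\end{rem}

\subsection{Smooth solutions}

Call $u_0\in\Sch$ and $g_1\in C^\infty[0,\infty)$ \emph{compatible} if the formal power series in $t$ which \eqref{KE} generates from $u_0$ satisfies the boundary condition to all orders. Compatibility for \eqref{NLS}--\eqref{BC} is defined in the same way. The two notions agree under \eqref{gauge}, since the computation of Section 2.1 applies to formal series.

\begin{prop}\label{smooth}
For compatible data, $q$ and $u$ belong to $C^\infty([0,T^*);\Sch)$ and are classical solutions.
\end{prop}

\pf We use the parameter trick of Angenent \cite{Ang}. Extend $g$ smoothly to $t<0$. By Borel's lemma, choose $q^a\in C^\infty(\R;\Sch)$ whose Taylor series at $t=0$ is the formal solution. The residuals
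$$F^a=-\big(iq^a_t+q^a_{xx}+2\N(q^a)\big),\qquad h^a=h[q^a]-q^a_x(0,\cdot)$$
vanish to infinite order at $t=0$. Redefine them as zero for $t<0$, so that they remain smooth. Let $w=q-q^a$ for $t\ge0$ and $w=0$ for $t<0$. On $I=[-1,T]$, with $T<T^*$,
$$w=\Lambda\big(0,\ F^a-2\N(q^a+w)+2\N(q^a),\ h^a+h[q^a+w]-h[q^a]\big).$$

For small $|s|$, the translate $w^s=w(\cdot+s)$ satisfies $w^s=\Phi(s,w^s)$, where $\Phi(s,\cdot)$ is the same map with $q^a,F^a,h^a,g$ translated by $s$. The map $\Phi:\R\times X(I)\to X(I)$ is $C^\infty$ over the reals, because it is built from bounded multilinear maps and the exponential on $C(I)$. The operator ${\rm Id}-D_w\Phi(0,w)$ is invertible. Indeed, by \eqref{lip} the corresponding linear Volterra equation can be solved successively on finitely many short intervals.

Since $s\mapsto w^s$ is continuous into $X(I)$, the implicit function theorem shows that it is $C^\infty$. Hence $\partial_t^kq\in X([0,T])$ for all $k$, and $q\in C^\infty([0,T];L^2\cap C_0)$. The equation $q_{xx}=-iq_t-2\N(q)$ now gives $q\in C^\infty([0,T];H^m)$ for all $m$. The jump of the derivative of the even extension gives \eqref{BC}.

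It remains to prove decay. If $iz_t+z_{xx}=F$ and $m\ge1$, then
\begin{equation}\label{weight}
\frac d{dt}\|x^mz\|^2\le C_m\|x^mz\|\big(\|x^{m-1}z_x\|+\|x^mF\|\big).
\end{equation}
There is no boundary term, and the computation is justified by first replacing the weight $x$ by $x/(1+\epsilon x)$. Take $z=\partial_x^jq$ and note that $\|x^m\partial_x^j\N(q)\|\le C\sum_{i\le j}\|x^m\partial_x^iq\|$. Induction on $m$, and for each $m$ on $j$, bounds every Schwartz seminorm of $q$ on $[0,T]$. The equation then does the same for the time derivatives. \epf

Pairs of functions in $C_c^\infty(0,\infty)$ are compatible and dense. So every finite-mass solution is a limit of classical ones.

\section{Spectral analysis and the Riemann--Hilbert problem}

Let $u_0,g_1$ be compatible and fix $T<T^*$. If $\beta>0$, any finite $T$ is allowed.

\subsection{Eigenfunctions and spectral functions}

Equation \eqref{NLS} is the compatibility condition of
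\begin{equation}\label{lax}
\begin{aligned}
\mu_x+i\lambda[\sigma_3,\mu]&=Q\mu,\\
\mu_t+2i\lambda^2[\sigma_3,\mu]&=(2\lambda Q-iQ_x\sigma_3+i|q|^2\sigma_3)\mu,
\end{aligned}
\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\end{equation}
Write $\theta=\lambda x+2\lambda^2t$, $e^{\hat\sigma_3}G=e^{\sigma_3}Ge^{-\sigma_3}$ and $a^*(\lambda)=\overline{a(\bar\lambda)}$. Let $D_1,\dots,D_4$ be the quadrants. Let $\mu_1,\mu_2,\mu_3$ be the solutions of \eqref{lax} which equal $I$ at $(0,T)$, $(0,0)$ and $(\infty,t)$.

By Proposition \ref{smooth}, the following facts from \cite[Section 2]{FIS} apply. Each $\mu_j$ has determinant one, and $\mu_1,\mu_2$ are entire in $\lambda$. The two columns of $\mu_1$, $\mu_2$, $\mu_3$ are analytic in
$$(D_2,D_3),\qquad(D_1,D_4),\qquad(\{\im\lambda<0\},\{\im\lambda>0\})$$
respectively. In the closures of these sets they are continuous and equal the columns of $I$ up to $O(1/\lambda)$. Further,
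\begin{gather}
\mu_3=\mu_2e^{-i\theta\hat\sigma_3}s,\qquad\mu_1=\mu_2e^{-i\theta\hat\sigma_3}S,\label{rel}\\
s=\mu_3(0,0,\lambda)=\begin{pmatrix}a^*&b\\-b^*&a\end{pmatrix},\qquad
S=\mu_1(0,0,\lambda)=\begin{pmatrix}A^*&B\\-B^*&A\end{pmatrix}.\nonumber
\end{gather}
Here $a-1$ and $b$ are $O(1/\lambda)$ for $\im\lambda\ge0$, while $A-1$ and $B$ are $O(1/\lambda)$ in $\bar D_1\cup\bar D_3$.

The functions $a,b$ are computed from $q_0$. The functions $A,B$ are computed from $q(0,t)$ and $q_x(0,t)=h[q](t)$, which the contraction in Theorem \ref{wp} produces from $(u_0,g_1)$. Thus the prescribed data determine all four.

\subsection{The principal Riemann--Hilbert problem}

To avoid poles we use an auxiliary circle, a device known from \cite{Zhou,BM}. Put $d=aA^*+bB^*$, and choose $R$ so large that $a\ne0$ in $\bar D_1\cap\{|\lambda|\ge R\}$ and $d\neq0$ in $\bar D_2\cap\{|\lambda|\ge R\}$. Define $G=I$ for $|\lambda|<R$. For $|\lambda|>R$ in $D_1,D_2,D_3,D_4$, let $G$ equal respectively
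$$\begin{pmatrix}1/a&b\\0&a\end{pmatrix},\quad
\begin{pmatrix}A^*/d&b\\-B^*/d&a\end{pmatrix},\quad
\begin{pmatrix}a^*&B/d^*\\-b^*&A/d^*\end{pmatrix},\quad
\begin{pmatrix}a^*&0\\-b^*&1/a^*\end{pmatrix}.$$
Let $\Sigma_R$ be the union of the boundaries of these five regions, with any orientation.

\begin{thm}\label{rhp}
Let $u_0\in\Sch$ and $g_1\in C^\infty[0,\infty)$ be compatible, and let $T<T^*$. Then the global relation
\begin{equation}\label{gr}
A(\lambda)b(\lambda)-a(\lambda)B(\lambda)=e^{4i\lambda^2T}O(1/\lambda),\qquad\im\lambda\ge0,
\end{equation}
holds. For every $x\ge0$ and $0\le t\le T$, the following RHP has exactly one solution:
\begin{itemize}
\item $M$ is analytic off $\Sigma_R$ and continuous up to the boundary of each region;
\item $M_+=M_-\,e^{-i\theta\hat\sigma_3}(G_-^{-1}G_+)$ on $\Sigma_R$;
\item $M=I+O(1/\lambda)$ as $\lambda\to\infty$.
\end{itemize}
The solution of \eqref{KE}--\eqref{data} is
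\begin{equation}\label{rec}
u=2i\,m_{12}\,e^{4\beta m_{22}},\qquad m_{k2}=\lim_{\lambda\to\infty,\ \lambda\in D_1}\lambda(M-I)_{k2}.
\end{equation}
\end{thm}

\pf At $(0,T)$, \eqref{rel} gives $S^{-1}s=e^{2i\lambda^2T\hat\sigma_3}\mu_3(0,T,\lambda)$. The $(12)$ entry is \eqref{gr}.

The function $M=\mu_2e^{-i\theta\hat\sigma_3}G$ has the stated analyticity and jump, and $\det M=1$. Let superscripts denote columns. By \eqref{rel}, in the four outer regions $M$ equals
$$(\mu_2^{(1)}/a,\ \mu_3^{(2)}),\quad(\mu_1^{(1)}/d,\ \mu_3^{(2)}),\quad(\mu_3^{(1)},\ \mu_1^{(2)}/d^*),\quad(\mu_3^{(1)},\ \mu_2^{(2)}/a^*).$$
Hence $M=I+O(1/\lambda)$. If $\tilde M$ is another solution, then $\tilde MM^{-1}$ is entire and tends to $I$, so $\tilde M=M$.

Finally,
$$\mu_3^{12}=-\int_x^\infty e^{2i\lambda(y-x)}q\mu_3^{22}dy,\qquad\mu_3^{22}=1+\int_x^\infty\bar q\mu_3^{12}dy .$$
Integration by parts gives $2im_{12}=q$ and $2im_{22}=\int_x^\infty|q|^2dy$. With \eqref{gauge} this is \eqref{rec}. \epf

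\section{A step-like Riemann--Hilbert problem and blow-up}

The NLS equation in variables $(\xi,\tau)$ has the explicit solution
\begin{equation}\label{P}
P(\xi,\tau)=\frac\alpha{\sqrt\tau}\exp\Big(\frac{i\xi^2}{4\tau}+2i\alpha^2\ln\tau\Big),\qquad\tau>0 .
\end{equation}
At $\xi=-4|\beta|\alpha^2$ it satisfies $P_\xi=-2i|\beta|\N(P)$. After reversing time it therefore gives a singular solution of the Neumann problem for $\beta<0$, but one of infinite mass at all times. Our task is to make it decay on the right while changing it near the boundary only by $O(\tau^\infty)$. This symbol denotes a quantity bounded by $C_n\tau^n$ for every $n$.

\subsection{The basic Riemann--Hilbert problem}

We first recall the small-norm theory (see \cite{DZ}, and \cite{Len} for the function classes). Each contour $\Sigma$ below lies in a union of at most ten straight lines. Hence the Cauchy operators $\mathcal C_\pm$ are bounded on $L^2(\Sigma)$ by an absolute constant. Non-vertical pieces are oriented from left to right.

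A solution of $M_+=M_-(I+\omega)$ means a function for which $M-I$ is the Cauchy integral of an $L^2$ density. If $\omega\in L^1\cap L^\infty$ and $\|\omega\|_{L^\infty}$ is below an absolute constant, there is a unique solution. It is $M=I+\mathcal C(\mu\omega)$, where $\mu=I+\mathcal C_-(\mu\omega)$ and $\|\mu-I\|_{L^2}\le C\|\omega\|_{L^2}$. Put
$$p[\omega]=2i\lim_{\lambda\to\infty,\ \arg\lambda=3\pi/8}\lambda M_{12}=-\frac1\pi\int_\Sigma(\mu\omega)_{12}\,d\lambda .$$
The Neumann series gives
\begin{equation}\label{sn}
\begin{aligned}
|p[\omega]|&\le C\|\omega\|_{L^1},\\
|p[\omega]-p[\omega']|&\le C(1+\|\omega\|_{L^2}+\|\omega'\|_{L^2})^2\|\omega-\omega'\|_{L^1\cap L^\infty}.
\end{aligned}
\end{equation}

By a \emph{deformation} we mean a replacement of $M$ by $MW$, where $W$ is as follows. It has determinant one, and it is bounded and analytic on the pieces of a polygonal subdivision of the plane, with $W-I$ in the Smirnov class $E^2$ of each piece. Near infinity on the ray $\arg\lambda=3\pi/8$, it is diagonal and tends to $I$. A deformation carries solutions to solutions and does not change $p$.

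Now let $\theta=\lambda\xi+2\lambda^2\tau$ and $\lambda_0=-\xi/(4\tau)$, so that
\begin{equation}\label{sign}
|e^{2i\theta}|=\exp\big(-8\tau(\re\lambda-\lambda_0)\im\lambda\big).
\end{equation}
Fix a real even $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1/(2\pi)$, and set
$$H(\lambda)=\int_{-\infty}^\lambda\Big(\int\chi(y)e^{isy}dy\Big)ds .$$
Then $H$ is entire and real on $\R$. Integrating along horizontal lines gives, for every $n$,
\begin{equation}\label{H}
|H(\lambda)-\mathbf 1_{\{\re\lambda>0\}}|\le C_n(1+|\re\lambda|)^{-n}e^{|\im\lambda|}.
\end{equation}
For small $\varepsilon>0$, for $0<\eta\le1$ and for $\kappa\ge0$, define
\begin{gather*}
\rho(\lambda)=\varepsilon H(\eta\lambda),\qquad\varepsilon_1=\frac\varepsilon{1+\varepsilon^2},\qquad\nu=\frac{\ln(1+\varepsilon^2)}{2\pi},\\
\gamma=\gamma_\kappa=(\kappa-\lambda)^{i\nu},\qquad E=\gamma^2e^{2i\theta},
\end{gather*}
using the principal branch. Then $|\gamma|^{\pm2}\le1+\varepsilon^2$, and $\gamma_+/\gamma_-=1+\varepsilon^2$ on $(\kappa,\infty)$. Write
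$$\Lo(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad\Up(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad V=\Lo(\rho e^{2i\theta})\Up(\rho e^{-2i\theta}).$$
Let $\Gamma_j$ be the ray $\arg(\lambda-\kappa)=(2j-1)\pi/4$, for $j=1,\dots,4$.

\begin{de}
Problem $\mathcal P_\kappa$ is the RHP with jump matrix
$$J=\begin{cases}
\Lo(\rho E)\Up(\rho E^{-1}),&\lambda\in(-\infty,\kappa),\\
\Up(-\varepsilon_1E_-^{-1})\,\gamma_-^{-\sigma_3}V\gamma_+^{\sigma_3}\,\Lo(-\varepsilon_1E_+),&\lambda\in(\kappa,\infty),\\
\Lo(\varepsilon_1E),&\lambda\in\Gamma_1,\\
\Up(\varepsilon_1E^{-1}),&\lambda\in\Gamma_4 .
\end{cases}$$
\end{de}

If $\rho$ is replaced by $\varepsilon$, then $\gamma_-^{-\sigma_3}V\gamma_+^{\sigma_3}=\Up(\varepsilon_1E_-^{-1})\Lo(\varepsilon_1E_+)$ on $(\kappa,\infty)$. Therefore $\omega=J-I$ satisfies
\begin{equation}\label{om}
|\omega|\le C|\rho|\ \text{ on }(-\infty,\kappa),\qquad|\omega|\le C|\rho-\varepsilon|\ \text{ on }(\kappa,\infty).
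\end{equation}
It is useful to close the lens. Let $Z=M\Lo(\varepsilon_1E)$ for $0<\arg(\lambda-\kappa)<\pi/4$, let $Z=M\Up(-\varepsilon_1E^{-1})$ in the mirror sector, and let $Z=M$ elsewhere. Then the only jump of $Z\gamma^{-\sigma_3}$ is $V$, on $\R$.

\subsection{The associated solution of the NLS equation}

\begin{prop}\label{line}
There is $\alpha_0>0$ with the following property. For $0<\alpha\le\alpha_0$ and $0<\eta\le1$ there is a smooth solution $p(\xi,\tau)$ of the NLS equation on $\R\times(0,1]$ such that, for every $K>2\eta$:
\begin{description}
\item[(a)] $|p|\le C\tau^{-1/2}$ for all $\xi$;
\item[(b)] for all $n,j,k$ there are $C,N$ such that $(1+|\xi|)^n|\partial_\xi^j\partial_\tau^kp|\le C\tau^{-N}$ for $\xi\ge-K$;
\item[(c)] $p-P$ and all its derivatives are $O(\tau^\infty)$, uniformly for $-K\le\xi\le-2\eta$.
\end{description}
\end{prop}

\pf Every jump below satisfies $\|\omega\|_{L^\infty}\le C\varepsilon$ with $C$ independent of $\eta,\kappa,\xi,\tau$. We take $\varepsilon$ so small that \eqref{sn} applies. Other constants may depend on $\varepsilon$, $\eta$ and $K$.

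\emph{Step 1: definition of $p$.} Let $\kappa\ge\max(\lambda_0,0)$. By \eqref{sign}, $|\omega|\le C\varepsilon e^{-4\tau|\lambda-\kappa|^2}$ on $\Gamma_1\cup\Gamma_4$. With \eqref{H} and \eqref{om}, this shows that $\mathcal P_\kappa$ is uniquely solvable. Put $p=p[\omega]$.

This value does not depend on $\kappa$. Indeed, for $\kappa'>\kappa$ we pass to $\mathcal P_{\kappa'}$ by multiplying $Z$ by $(\gamma_{\kappa'}/\gamma_\kappa)^{\sigma_3}$ and reopening the lens at $\kappa'$. The net factor on $M$ is $(\gamma_{\kappa'}/\gamma_\kappa)^{\sigma_3}=I+O(1/\lambda)$, except in the two half-strips between the old and new rays. There it contains also a triangular factor whose off-diagonal entry has Gaussian decay. So this is a deformation.

Near a given point $(\xi,\tau)$, freeze $\kappa$ at the value of $1+\max(\lambda_0,0)$ at that point. Then $\omega$ depends on $(\xi,\tau)$ only through conjugation by $e^{-i\theta\sigma_3}$, and it decays faster than any power of $\lambda$. Its derivatives of order $k$ have $L^1\cap L^\infty$ norm at most $C_k(\kappa+\tau^{-1/2})^{2k+1}$. Differentiating $\mu=I+\mathcal C_-(\mu\omega)$ shows that $p$ is smooth and that (b) holds for $n=0$.

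We have $\det J=1$ and $J(\bar\lambda)^\dagger=J(\lambda)$. So uniqueness gives $M(\bar\lambda)^\dagger M(\lambda)=I$, and the coefficient of $1/\lambda$ in $M$ is anti-Hermitian. The dressing argument \cite{ZS,FIS} now applies. Insert $M$ into \eqref{lax} with $(q,x,t)=(p,\xi,\tau)$. The differences of the two sides solve the homogeneous RHP and hence vanish. Therefore $p$ solves the NLS equation.

\emph{Step 2: proof of (a).} Take $\kappa=\max(\lambda_0,0)$. Apart from the segment $(0,\kappa)$, the contour contributes at most $C\tau^{-1/2}$ to $\|\omega\|_{L^1}$.

If $\kappa>0$, multiply $M$ by $\Up(-\varepsilon E^{-1})$ in the triangle with vertices $0$, $\kappa$, $(1+i)\kappa/2$, and by $\Lo(\varepsilon E)$ in its mirror image. On $(0,\kappa)$ the new jump is $I+O(|\rho-\varepsilon|)$. On the slanted sides $\lambda_0-\re\lambda\ge|\im\lambda|$, so \eqref{sign} gives $|\omega|\le C\varepsilon e^{-8\tau(\im\lambda)^2}$. Thus $\|\omega\|_{L^1}\le C\tau^{-1/2}$ in all cases, and (a) follows from \eqref{sn}.

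\emph{Step 3: proof of (b).} Let $\xi\ge1$ and $\kappa=0$. Define
$$\Delta(\lambda)=\exp\Big(\frac1{2\pi i}\int_\R\ln\frac{1+\rho(s)^2}{1+\varepsilon^2\mathbf 1_{\{s>0\}}}\,\frac{ds}{s-\lambda}\Big),\qquad D=\gamma_0\Delta .$$
The density is real, bounded by $C\varepsilon^2$, and rapidly decreasing. So $\Delta^{\pm1}$ are bounded, and $\Delta^{\pm1}-1$ belong to the Hardy space $H^2$ of each half-plane. Since $D_+/D_-=1+\rho^2$, the function $Z\Delta^{\sigma_3}$ has the jump
$$\Up(\rho_1D_-^{-2}e^{-2i\theta})\,\Lo(\rho_1D_+^2e^{2i\theta}),\qquad\rho_1=\frac\rho{1+\rho^2}.$$
By \eqref{H}, $\rho_1$ is analytic and $O(\varepsilon)$ in the strip $|\im\lambda|\le1$.

Multiply $Z\Delta^{\sigma_3}$ by $\Lo(-\rho_1D^2e^{2i\theta})$ in the half-strip $\{\re\lambda>-\xi/8,\ 0<\im\lambda<1\}$, and by $\Up(\rho_1D^{-2}e^{-2i\theta})$ in its mirror image. The result is a deformation of $M$. Indeed, within the sector $0<\arg\lambda<\pi/4$, the additional entry is $(\varepsilon_1-\rho_1)D^2e^{2i\theta}$ inside the half-strip and $\varepsilon_1D^2e^{2i\theta}$ outside it, and both decay rapidly.

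Since $\tau\le1$, we have $|e^{2i\theta}|\le e^{-\xi\im\lambda}$ in the upper half-strip. Each horizontal side $\im\lambda=\pm1$ contributes at most $Ce^{-\xi}/\tau$ to $\|\omega\|_{L^1}$. The rest of the contour consists of $(-\infty,-\xi/8)$ and the vertical sides, where $|\omega|\le C|\rho|$. It contributes $O(\xi^{-n})$ for every $n$. Hence $|p|\le C_n\tau^{-1}\xi^{-n}$.

Interpolation on unit intervals with the bounds of Step 1 gives (b) for $k=0$. The NLS equation gives the rest.

\emph{Step 4: proof of (c).} Let $-K\le\xi\le-2\eta$, and take $\kappa=\lambda_0\ge\eta/(2\tau)$. Put
\begin{align*}
\Omega_1&=\{\re\lambda<\lambda_0/2,\ \im\lambda>0\},\\
\Omega_2&=\{\re\lambda>\lambda_0/2,\ 0<\im\lambda<\lambda_0-\re\lambda\}.
\end{align*}
In the closure of $\Omega_1$, \eqref{sign} gives $|e^{-2i\theta}|\le e^{-|\xi|\im\lambda}\le e^{-2\eta\im\lambda}$. So by \eqref{H}, $|\rho E^{-1}|\le C\varepsilon e^{-\eta\im\lambda}$ there, with rapid decay also as $\re\lambda\to-\infty$.

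We may therefore deform $M$ by $\Up(-\rho E^{-1})$ in $\Omega_1$ and by $\Up(-\varepsilon E^{-1})$ in $\Omega_2$. In the mirror images we use $\Lo(\rho E)$ and $\Lo(\varepsilon E)$. The new jumps are as follows.
\begin{itemize}
\item There is no jump on $(-\infty,\lambda_0/2)$. On $(\lambda_0/2,\infty)$ we have $|\omega|\le C|\rho-\varepsilon|$.
\item On the line $\re\lambda=\lambda_0/2$, for $|\im\lambda|<\lambda_0/2$, the off-diagonal entry contains the factor $\rho-\varepsilon$. So $|\omega|\le C_n\lambda_0^{-n}e^{-\eta|\im\lambda|}$. On the rest of this line, $|\omega|\le C\varepsilon e^{-\eta|\im\lambda|}$.
\item On $\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4$ the jumps are
\begin{equation}\label{model}
\Lo(\varepsilon_1E),\quad\Up(\varepsilon E^{-1}),\quad\Lo(\varepsilon E),\quad\Up(\varepsilon_1E^{-1}),
\end{equation}
except that $\Gamma_2$ and $\Gamma_3$ are cut off at $|\im\lambda|=\lambda_0/2$.
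\end{itemize}
In the first two items, $\omega$ is $O(\tau^\infty)$ in $L^1\cap L^\infty$. The omitted parts of $\Gamma_2,\Gamma_3$ would contribute $O(\tau^\infty)$ as well, because $\tau\lambda_0^2\ge\eta^2/(4\tau)$. Let $p_{\rm mod}$ belong to the problem with jumps \eqref{model} on the four full rays. Its $\omega$ has $L^2$ norm $O(\tau^{-1/4})$, so \eqref{sn} gives $p-p_{\rm mod}=O(\tau^\infty)$.

Substituting $\lambda=\lambda_0+\tau^{-1/2}z$, we get
$$E^{-1}=\tau^{i\nu}e^{i\xi^2/(4\tau)}(-z)^{-2i\nu}e^{-4iz^2}.$$
So after a constant diagonal conjugation the model problem depends only on $\varepsilon$, and
$$p_{\rm mod}=c\,\tau^{-1/2+i\nu}e^{i\xi^2/(4\tau)},\qquad c=-\frac\varepsilon\pi\int_{e^{-i\pi/4}\R}e^{-4iz^2}dz+O(\varepsilon^2).$$
In particular $c\ne0$ for small $\varepsilon$.

All derivatives of $p$ and $p_{\rm mod}$ are bounded by powers of $1/\tau$. Interpolation on $[-K,-2\eta]\times[\tau/2,\tau]$ then shows that all derivatives of $p-p_{\rm mod}$ are $O(\tau^\infty)$. Since $p$ solves the NLS equation, this forces $2|c|^2=\nu$. Given a small $\alpha$, choose $\varepsilon$ with $\nu=2\alpha^2$. Multiplying $p$ by a constant of modulus one, we obtain $p_{\rm mod}=P$. \epf

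\subsection{The blow-up solutions}

\begin{thm}\label{blow}
Let $\beta<0$, $T>0$ and $0<\alpha\le\alpha_0$. Put $\ell=4|\beta|\alpha^2$ and fix $\ell_1\in(0,\ell)$. Let $g_1$ be any smooth function vanishing near $t=T$, for instance $g_1=0$. Then \eqref{KE} has a solution $u\in C^\infty([0,T);\Sch)$ with $u_x(0,t)=g_1(t)$ such that, as $t\uparrow T$,
\begin{equation}\label{profile}
u(x,t)=\frac\alpha{\sqrt{T-t}}\exp\Big(\frac{i(\ell^2-x^2)}{4(T-t)}-2i\alpha^2\ln(T-t)\Big)+O\big((T-t)^\infty\big)
\end{equation}
uniformly for $0\le x\le\ell_1$. Moreover,
\begin{equation}\label{rates}
\|u(t)\|^2=\frac{\alpha^2\ell}{T-t}+O(1),\qquad\sup_{x\ge0}|u(x,t)|\le\frac C{\sqrt{T-t}}.
\end{equation}
In particular $T^*=T$ for the compatible data $u(\cdot,0)$, $g_1$.
\end{thm}

\pf If $\tilde u(x,\tau)$ solves \eqref{KE} with parameter $|\beta|$, then $\overline{\tilde u(x,T-t)}$ solves it with parameter $\beta$. So we work with the absorbing problem, and construct a solution which is singular at $\tau=0$.

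\emph{Step 1: approximating solutions.} Apply Proposition \ref{line} with $\eta=\min\{1,(\ell-\ell_1)/2\}$ and $K=\ell$. From now on write $p(x,\tau)$ for $p(x-\ell,\tau)$, with $x\ge0$. By (c) and the choice of $\ell$, the residual
$$r(\tau)=p_x(0,\tau)+2i|\beta|\N(p(0,\tau))$$
and all its derivatives are $O(\tau^\infty)$.

Let $\zeta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $n\ge3$, let $q_n$ solve \eqref{NLS}--\eqref{BC} with parameter $|\beta|$, with $\vartheta=0$ and $g=\zeta(n\tau)r(\tau)$, starting from $p$ at $\tau=1/(2n)$. The function $p$ itself solves this problem up to $\tau=1/n$, so the data are compatible. By Theorem \ref{wp}(i) and Proposition \ref{smooth}, $q_n$ is global, smooth and Schwartz in $x$.

Put $w=q_n-p$, extended by zero to small $\tau$, and $\mathcal G=\N(p+w)-\N(p)$. Then $w=0$ for $\tau\le1/n$, and
\begin{equation}\label{weq}
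iw_\tau+w_{xx}+2\mathcal G=0,\qquad w_x(0,\tau)=-2i|\beta|\mathcal G(0,\tau)+r_n(\tau),
\end{equation}
where $r_n=(\zeta(n\tau)-1)r$. All constants below are independent of $n$. In this sense $r_n$ and its derivatives are $O(\tau^\infty)$, since $n\le2/\tau$ wherever $\zeta'(n\tau)\neq0$.

We shall use the following form of Gronwall's inequality. If $y\ge0$ vanishes near $\tau=0$ and $y'\le C\tau^{-1}y+O(\tau^\infty)$, then
\begin{equation}\label{gron}
y(\tau)\le\int_0^\tau(\tau/s)^C\,O(s^\infty)\,ds=O(\tau^\infty).
\end{equation}

\emph{Step 2: time derivatives.} Choose $\tau_1\le1$ with $|p(0,\tau)|\ge2$ on $(0,\tau_1]$. Let $(0,\tau_n^*]$ be the largest subinterval of $(0,\tau_1]$ on which $\|w\|_{L^\infty}\le1$. Write $w_k=\partial_\tau^kw$. We claim that on this interval, for every $k$,
\begin{equation}\label{claim}
\|w_k\|+\|\partial_\tau^k\mathcal G\|=O(\tau^\infty).
\end{equation}

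By \eqref{weq},
\begin{equation}\label{energy}
\frac d{d\tau}\|w_k\|^2=\Big[-4|\beta|\re(\bar w_k\partial_\tau^k\mathcal G)+2\im(\bar w_kr_n^{(k)})\Big]_{x=0}-4\im\int_0^\infty\bar w_k\,\partial_\tau^k\mathcal G\,dx .
\end{equation}
The real derivative $\N'(y)z=2|y|^2z+y^2\bar z$ satisfies
\begin{equation}\label{mono}
\re\big(\bar z\,\N'(y)z\big)\ge|y|^2|z|^2,\qquad|\N'(y)z|\le3|y|^2|z|.
\end{equation}
For $0\le s\le1$ we have $|p+sw|\le C\tau^{-1/2}$ everywhere by (a), and $|p+sw|\ge1$ at $x=0$.

For $k=0$, write $\mathcal G=\int_0^1\N'(p+sw)w\,ds$. Then $|\mathcal G|\le C\tau^{-1}|w|$, and
$$\frac d{d\tau}\|w\|^2\le-4|\beta||w(0,\tau)|^2+2|w(0,\tau)||r_n|+\frac C\tau\|w\|^2\le\frac C\tau\|w\|^2+O(\tau^\infty).$$
So \eqref{gron} gives \eqref{claim} for $k=0$.

Let $k\ge1$ and assume \eqref{claim} for all indices $j<k$. Then \eqref{weq} gives $\|\partial_x^2w_j\|\le\|w_{j+1}\|+O(\tau^\infty)$ for $j<k$. The half-line inequality $\|v\|_{L^\infty}\le C\|v\|^{3/4}\|v_{xx}\|^{1/4}$ yields
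\begin{equation}\label{sup}
\|w_j\|_{L^\infty}\le O(\tau^\infty)(1+\|w_k\|)^{1/4},\qquad j<k .
\end{equation}
Write $\partial_\tau^k\mathcal G=\N'(q_n)w_k+F_k$. Here $F_k$ is a sum of products of three factors, taken from the $\partial_\tau^jp$ with $j\le k$, the $w_j$ with $j<k$, and their conjugates. Each product contains at least one $w_j$ or $\bar w_j$. By (b) and \eqref{sup},
$$\|F_k\|+\|F_k\|_{L^\infty}\le O(\tau^\infty)(1+\|w_k\|)^{3/4}.$$

By \eqref{mono}, the term $\N'(q_n)w_k$ contributes at most $-4|\beta||w_k(0,\tau)|^2+C\tau^{-1}\|w_k\|^2$ to \eqref{energy}. The negative term absorbs $w_k(0,\tau)$ in the remaining boundary terms by Young's inequality. Hence
$$\frac d{d\tau}\|w_k\|^2\le\frac C\tau\|w_k\|^2+O(\tau^\infty)(1+\|w_k\|^2)\le\frac{C'}\tau\|w_k\|^2+O(\tau^\infty).$$
Now \eqref{gron} bounds $\|w_k\|$, and the bound for $\partial_\tau^k\mathcal G$ follows. This proves \eqref{claim}.

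In particular, \eqref{sup} gives $\|w\|_{L^\infty}\le C\tau$ on $(0,\tau_n^*]$. By continuity, $\tau_n^*\ge\tau_0:=\min\{\tau_1,1/(2C)\}$ for all $n$.

\emph{Step 3: passage to the limit.} We have $\partial_x^2w_k=-iw_{k+1}-2\partial_\tau^k\mathcal G$. Using (b) and the fact that $H^m$ is an algebra for $m\ge1$, induction on $m$ gives $\|w_k\|_{H^m}=O(\tau^\infty)$ on $(0,\tau_0]$ for all $k,m$. The Leibniz rule then gives
$$\|x^m\partial_x^j\mathcal G\|\le C\tau^{-1}\|x^m\partial_x^jw\|+C\tau^{-N}\sum_{i<j}\|x^m\partial_x^iw\|.$$
Apply \eqref{weight} to $z=\partial_x^jw$ and use \eqref{gron}, by induction on $m$ and then on $j$. It follows that every Schwartz seminorm of $w$ is $O(\tau^\infty)$. By \eqref{weq}, the same holds for every $w_k$.

By the Arzel\`a--Ascoli theorem, a subsequence of $q_n$ converges in $C^\infty((0,\tau_0];\Sch)$. The limit $v$ solves the NLS equation with $v_x=-2i|\beta|\N(v)$ at $x=0$, and $v-p=O(\tau^\infty)$ in $\Sch$.

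\emph{Step 4: return to the KE equation.} By \eqref{mass} and (c),
$$\frac d{d\tau}\|v\|^2=-4|\beta||v(0,\tau)|^4=-\frac{\alpha^2\ell}{\tau^2}+O(\tau^\infty).$$
Thus $\|v\|^2=\alpha^2\ell/\tau+c_0+O(\tau^\infty)$ for a real constant $c_0$. For $0\le x\le\ell_1$, (c) then gives
$$\int_x^\infty|v|^2dy=\frac{\alpha^2(\ell-x)}\tau+c_0+O(\tau^\infty).$$
The function
$$\tilde u=v\exp\Big(2i|\beta|c_0-2i|\beta|\int_x^\infty|v|^2dy\Big)$$
solves \eqref{KE} with parameter $|\beta|$ and zero Neumann value. Since $2|\beta|\alpha^2=\ell/2$, on $[0,\ell_1]$ it satisfies
$$\tilde u=\frac\alpha{\sqrt\tau}\exp\Big(\frac{i(x^2-\ell^2)}{4\tau}+2i\alpha^2\ln\tau\Big)+O(\tau^\infty).$$

Decrease $\tau_0$ so that $\tau_0<T$ and $g_1(T-\tau)=0$ for $0\le\tau\le\tau_0$. By Theorem \ref{wp}(i) and Proposition \ref{smooth}, $\tilde u$ continues smoothly from $\tau=\tau_0/2$ to $\tau=T$ with Neumann value $\overline{g_1(T-\tau)}$. Then $u(x,t)=\overline{\tilde u(x,T-t)}$ satisfies \eqref{profile} and \eqref{rates}. \epf

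\begin{rem}\rm
The reflection $x\mapsto-x$ changes the sign of $\beta$. So for each $\beta\ne0$, the Neumann problem is globally solvable forward in time for all data on exactly one of the two half-lines.
\end{rem}

\section{Conclusions and discussions}

For the Neumann problem, the existence assumption in the Riemann--Hilbert approach to the KE equation holds for all data and all times precisely when $\beta>0$. In that case the initial and Neumann values determine a uniquely solvable RHP on every finite time interval. For $\beta<0$ the representation is valid until the mass becomes infinite, and this can happen in finite time from Schwartz data.

Several questions are not answered here. Theorem \ref{blow} gives special solutions with small $\alpha$. Are they stable, are there other blow-up rates, and can blow-up start from arbitrarily small mass? For $\beta>0$, the bound \eqref{apriori} controls $g_0$ in $L^4(0,\infty)$ when $g_1\in L^{4/3}(0,\infty)$. Can it be improved to pointwise decay, so that long-time asymptotics of the kind obtained in \cite{GL} follow from the prescribed data alone?

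\begin{thebibliography}{99}\small
\bibitem{Fokas} A. S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, Proc. R. Soc. Lond. A 453 (1997) 1411--1443.
\bibitem{FIS} A. S. Fokas, A. R. Its, L.-Y. Sung, The nonlinear Schr\"odinger equation on the half-line, Nonlinearity 18 (2005) 1771--1822.
\bibitem{AK} D. C. Antonopoulou, S. Kamvissis, On the Dirichlet to Neumann problem for the 1-dimensional cubic NLS equation on the half-line, arXiv:1607.06286.
\bibitem{ACK} D. C. Antonopoulou, A. Chatziafratis, S. Kamvissis, Near integrability and long time asymptotics for the focusing NLS non-homogeneous Robin problem, arXiv:2612.50761.
\bibitem{Kundu} A. Kundu, Landau--Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schr\"odinger-type equations, J. Math. Phys. 25 (1984) 3433--3438.
\bibitem{CE} F. Calogero, W. Eckhaus, Nonlinear evolution equations, rescalings, model PDEs and their integrability I, Inverse Problems 3 (1987) 229--262.
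\bibitem{ZXF} Q. Zhu, J. Xu, E. Fan, The Riemann--Hilbert problem and long-time asymptotics for the Kundu--Eckhaus equation with decaying initial value, Appl. Math. Lett. 76 (2018) 81--89.
\bibitem{HXZ} B. Hu, T. Xia, N. Zhang, A Riemann--Hilbert approach to the Kundu--Eckhaus equation on the half-line, arXiv:1711.02516.
\bibitem{GL} B. Guo, N. Liu, Long-time asymptotics for the Kundu--Eckhaus equation on the half-line, J. Math. Phys. 59 (2018) 061505.
\bibitem{BO} A. Batal, T. \"Ozsar\i, Nonlinear Schr\"odinger equation on the half-line with nonlinear boundary condition, arXiv:1507.04666.
\bibitem{KO} V. K. Kalantarov, T. \"Ozsar\i, Qualitative properties of solutions for nonlinear Schr\"odinger equations with nonlinear boundary conditions on the half-line, arXiv:1508.01043.
\bibitem{HL} J. Holmer, C. Liu, Blow-up for the 1D nonlinear Schr\"odinger equation with point nonlinearity I: Basic theory, arXiv:1510.03491.
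\bibitem{HKV} B. Harrop-Griffiths, R. Killip, M. Visan, Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity, arXiv:2507.14571.
\bibitem{Wu} Y. Wu, Global well-posedness for the nonlinear Schr\"odinger equation with derivative in energy space, Anal. PDE 6 (2013) 1989--2002.
\bibitem{Tin} Phan Van Tin, On the derivative nonlinear Schr\"odinger equation on the half line with Robin boundary condition, arXiv:2102.00727.
\bibitem{Merle} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990) 223--240.
\bibitem{CMZ} T. Cazenave, Y. Martel, L. Zhao, Finite-time blowup for a Schr\"odinger equation with nonlinear source term, arXiv:1805.06415.
\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems, Ann. of Math. 137 (1993) 295--368.
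\bibitem{BV} V. Banica, L. Vega, On the Dirac delta as initial condition for nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008) 697--711.
\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes 10, AMS, 2003.
\bibitem{Ang} S. B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh A 115 (1990) 91--107.
\bibitem{Zhou} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989) 895--938.
\bibitem{BM} D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. 72 (2019) 1722--1805.
\bibitem{Len} J. Lenells, Matrix Riemann--Hilbert problems with jumps across Carleson contours, Monatsh. Math. 186 (2018) 111--152.
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering II, Funct. Anal. Appl. 13 (1979) 166--174.
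\end{thebibliography}

\end{document}
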